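\documentclass[11pt,letterpaper]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!55!black,citecolor=blue!55!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Index}{\textnormal{\textsc{Index}}}
\newcommand{\runin}[1]{\par\vspace{2mm}\noindent{\bf #1.\ }}

\title{Cosine Density Moments Without Cancellation:\\
A Short Proof of the Nonnegative-Cosine Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
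Given a stream of unit vectors $u_1,\ldots,u_n\in\R^d$, the $p$-th cosine
density moment is $M_p:=\sum_i\bigl(\sum_j\ip{u_i}{u_j}\bigr)^p$. Zhang recently
proved that, for each integer $p>2$ and some small $\eps_p>0$, a one-pass
$(1+\eps_p)$-approximation to $M_p$ needs $\Omega_p(d^{\rho_p})$ bits, where
$\rho_p=\frac{p^2(p-1)}{2(p^2-2)}$, even if no two stream vectors have a
negative inner product. That proof simulates cancellation by means of equal-sum
gadgets and finite differences.

We give a short proof in which nothing has to cancel. Each bit is encoded by the
presence or absence of a single vector, the normalized indicator of the graph of
a low-degree polynomial. The hard streams are explicit and need no rounding, and
their analysis comes down to three one-line estimates. The argument also gives
more: the bound holds for every real $p>2$ and every constant $\eps\in(0,1)$.
\end{abstract}

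\section{Introduction}
\label{sec:intro}

Frequency moments~\cite{AMS99} summarize a data stream by counting exact
repetitions. When the items are vector embeddings, exact repetitions are rare,
and it is more informative to ask how much of the stream resembles each item.
Liu and Zhang~\cite{LZ26} therefore replace the frequency of an item by its total
similarity to the stream. For a stream $P=(u_1,\ldots,u_n)$ of unit vectors in
$\R^d$ under cosine similarity, this leads to the \emph{densities} and
\emph{density moments}
\[
  D(u_i):=\sum_{j\in[n]}\ip{u_i}{u_j},
  \qquad
  M_p(P):=\sum_{i\in[n]}D(u_i)^p .
\]
On a stream of standard basis vectors, $M_p$ is the frequency moment $F_{p+1}$.

Zhang~\cite{Zha26} studied how the space needed to approximate $M_p$ grows with
$d$. The most delicate case is $p>2$ in the \emph{nonnegative-cosine regime},
where the input is promised to satisfy $\ip{u_i}{u_j}\ge0$ for all $i,j$. Here
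$\widetilde O_p(d^{p/2})$ words suffice for constant
accuracy~\cite[Theorem~7.3]{Zha26}. The main theorem of that
paper~\cite[Theorem~8.1]{Zha26} is a lower bound of $\Omega_p(d^{\rho_p})$ bits
for integers $p>2$, where
\[
  \rho_p:=\frac{p^2(p-1)}{2(p^2-2)}\in\Bigl(\frac{p-1}{2},\frac p2\Bigr).
\]

The promise forbids inserting a vector together with its negation, so the vectors
that encode a hard input inevitably raise one another's densities. The proof
in~\cite{Zha26} responds with \emph{equal-sum moment isolation}, which encodes
each bit by one of two multisets of $2^p$ vectors that have the same sum. It is
natural to ask: \emph{does the lower bound need a substitute for cancellation at
all?} We show that it does not.

\runin{Our Results}
We give a direct reduction from \Index\ that proves the following.

\begin{theorem}[Theorem~\ref{thm:main}]
Let $p>2$ be real and let $\eps\in(0,1)$. Computing a $(1+\eps)$-approximation to
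$M_p$ in one pass takes $\Omega_{p,\eps}(d^{\rho_p})$ bits of space in the
nonnegative-cosine regime, already on streams of polynomial length whose vectors
have $O(\log d)$-bit coordinates.
\end{theorem}

Taking $p$ to be an integer and $\eps=1/2$ gives \cite[Theorem~8.1]{Zha26} in
full. Apart from elementary facts about finite fields, the only result we import
is the communication lower bound for \Index. Table~\ref{tab:compare} compares the
two proofs.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
 & \cite[Section~8]{Zha26} & This paper\\
\midrule
Exponent & integer $p>2$ & real $p>2$\\
Accuracy & some small $\eps_p$ & every constant $\eps\in(0,1)$\\
Encoding of a bit & finite-difference gadget of $2^p$ vectors & one vector or none\\
Codewords & random sets, a moment bound, and pruning & graphs of polynomials\\
Finite precision & perturbation and stereographic rounding & exact as constructed\\
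Lemmas besides \Index & ten & two\\
\bottomrule
\end{tabular}
\caption{Two proofs of the $\Omega(d^{\rho_p})$ bound under nonnegative cosine.}
\label{tab:compare}
\end{table}

\subsection{Related Work}

\runin{Density Moments}
Similarity-aware moments have been studied for arbitrary similarity
functions~\cite{LZ26,Zha26c} and for the Gaussian kernel~\cite{Zha26b}. The
closest work is~\cite{Zha26}, which contains the only earlier proof of the lower
bound that we know of. We use none of its lemmas, but we keep its outline: a
reduction from \Index, sparse nonnegative codewords whose correlations have small
first and $p$-th power sums, and a suffix of repeated vectors that lean slightly
toward the queried codeword. The polynomial scales of our parameters, and hence
the exponent $\rho_p$, come from that paper too. So does the idea of making the
suffix vectors orthonormal, which is carried out there with Hadamard matrices for
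even moments. Our contribution is to show that the gadgets can be dropped from
this outline, and that an explicit code then removes the probabilistic and
rounding arguments as well.

\runin{Codes from Polynomials}
Our codewords are those of Kautz and Singleton~\cite{KS64}, also familiar as the
designs of Nisan and Wigderson~\cite{NW94} and the sensing matrices of
DeVore~\cite{DeV07}. We use fewer evaluation points than field elements, as
Inan, Kairouz and \"Ozg\"ur~\cite{IKO17} do in sparse group testing.

\runin{Subspace Sketches}
Storing a subset of a low-correlation code, and testing membership through the
inner products with a queried codeword, is a standard route to lower bounds for
subspace sketches; see Li, Wang and Woodruff~\cite{LWW19} and Woodruff and
Yasuda~\cite{WY22}. Our reduction has this form. The additional issue for density
moments is that the query is itself made of stream vectors, and all stream
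vectors interact.

\section{Technical Overview}
\label{sec:overview}

Alice holds $z\in\{0,1\}^N$, and Bob wants to learn $z_q$. They agree on
nonnegative unit vectors $a_1,\ldots,a_N\in\R^m$, where $m=\Theta(d)$. Alice
inserts $a_i$ whenever $z_i=1$. Bob appends $L$ copies of each of $m$ orthonormal
vectors, chosen so that his suffix sums to $Qa_q$ with $Q=L\sqrt m$. If $a_q$ is
present, then it alone contributes at least $Q^p$ to the moment.

\runin{Three Sources of Noise}
Our codewords have $w$ nonzero coordinates, pairwise inner products at most
$p/w$, and row sums $\sum_j\ip{a_i}{a_j}=R$, where $R=Nw/m$. If $a_q$ is absent,
then up to a factor depending on $p$ the moment is at most
\[
  \underbrace{NR^p}_{\text{Alice with herself}}
  \;+\;\underbrace{Q^pR/w^{p-1}}_{\text{Bob's effect on Alice}}
  \;+\;\underbrace{mL^{p+1}}_{\text{Bob's own vectors}} .
\]
The last two terms are small fractions of $Q^p$ if $R\approx cw^{p-1}$ and
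$L\approx cm^{p/2-1}$ for a small constant $c$. The first is then small as long as
$mw^{p^2-2}\le m^{p(p-1)/2}$. The largest such $w$ gives
$N\approx cmw^{p-2}=\Theta(m^{\rho_p})$.

\runin{Why No Gadget Is Needed}
In~\cite{Zha26}, the moment has order $Q^p$ even when $z_q=0$, for two reasons.
The suffix has multiplicity $L\approx m^{p/2-1}$, and the gadget encoding a zero
also responds to the query. The gadgets make this large background independent of
$z$, so that the signal can be read on top of it. We shorten the suffix by a
constant factor and encode a zero by inserting nothing. The entire background
then lies below the signal, and its dependence on $z$ no longer matters.

\section{Preliminaries}
\label{sec:prelim}

\runin{Model and Conventions}
A one-pass algorithm reads the stream once, in order, and may use randomness. Its
space is counted in bits. As in~\cite{Zha26}, a $(1+\eps)$-approximation to
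$M\ge0$ is a number in $[(1-\eps)M,(1+\eps)M]$. We write $[n]:=\{1,\ldots,n\}$.
Subscripts in asymptotic notation list the parameters on which the constants may
depend, and $\widetilde O$ hides logarithmic factors.

\runin{Communication Complexity}
An instance of \Index$_N$ consists of a string $z\in\{0,1\}^N$ known to Alice and
an index $q\in[N]$ known to Bob. Alice sends a single message, from which Bob
has to determine $z_q$.

\begin{lemma}[\cite{KNR99}]
\label{lem:index}
If a one-way protocol for \Index$_N$, possibly using shared randomness, is correct
with probability at least $2/3$ on every input, then its message has $\Omega(N)$
bits in the worst case.
\end{lemma}

\section{Higher Moments under Nonnegative Cosine: A Direct Lower Bound}
\label{sec:lb}

\begin{theorem}
\label{thm:main}
Fix a real $p>2$ and $\eps\in(0,1)$, and let $d$ be sufficiently large. Suppose
that a one-pass algorithm, on every stream $P$ of unit vectors in $\R^d$ with
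pairwise nonnegative inner products, outputs a $(1+\eps)$-approximation to
$M_p(P)$ with probability at least $2/3$. Then it uses
$\Omega_{p,\eps}(d^{\rho_p})$ bits of space. This remains true if the streams have
length at most $d^{p/2}$ and all coordinates are integer multiples of $1/m$ for a
single positive integer $m\le d$.
\end{theorem}

We fix the parameters, build the code and the hard input, bound the moment in the
two cases, and finish with the reduction.

\subsection{Notation and Parameters}

Let
\[
  c:=\frac{1-\eps}{2(2p)^p}
  \qquad\text{and}\qquad
  \sigma:=\frac{p^2-p-2}{2(p^2-2)}\in\Bigl(0,\frac12\Bigr).
\]
The exponent $\sigma$ satisfies
\begin{equation}
\label{eq:sigma}
  1+(p^2-2)\sigma=\frac{p(p-1)}2
  \qquad\text{and}\qquad
  1+(p-2)\sigma=\rho_p .
\end{equation}
Let $m$ and $w$ be the largest powers of four with $m\le d/2$ and
$w\le m^\sigma$, respectively, and set
\begin{equation}
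\label{eq:params}
  k:=m/w,\qquad
  R:=\lfloor cw^{p-1}\rfloor,\qquad
  N:=kR,\qquad
  L:=\lceil cm^{p/2-1}\rceil,\qquad
  Q:=L\sqrt m .
\end{equation}
We take $d$ so large that $cw^{p-1}\ge1$ and $cm^{p/2-1}\ge1$. The floor and the
ceiling then change these quantities by a factor of at most two. In particular,
by~\eqref{eq:sigma},
\begin{equation}
\label{eq:N}
  N\ge\tfrac12\,cmw^{p-2}=\Omega_{p,\eps}(d^{\rho_p}).
\end{equation}
Since $w\le\sqrt m$, we also have $w\le k$ and
\begin{equation}
\label{eq:RQ}
  R\le cm^{(p-1)/2}\le Q .
\end{equation}

\subsection{An Explicit Nonnegative Code}

\begin{lemma}
\label{lem:code}
There are unit vectors $a_1,\ldots,a_N\in\{0,1/\sqrt w\}^m$ such that, for every
$i\in[N]$,
\[
  \ip{a_i}{a_j}\le\frac pw\quad\text{for all }j\ne i,
  \qquad\text{and}\qquad
  \sum_{j\in[N]}\ip{a_i}{a_j}=R .
\]
\end{lemma}

\begin{proof}
As $k$ is a power of two, there is a field $\F$ with $k$ elements. Over $\F$ there
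are $k^{\lfloor p\rfloor}\ge w^{p-1}\ge R$ polynomials of degree at most
$\lfloor p\rfloor$ with zero constant term. Choose $R$ of them, and add each of the
$k$ constants to each one. This gives $N$ distinct polynomials $f_1,\ldots,f_N$.

Fix $X\subseteq\F$ with $|X|=w$, and index the $m=wk$ coordinates by $X\times\F$.
Let $a_i$ equal $1/\sqrt w$ on the graph $\{(x,f_i(x)):x\in X\}$ and zero
elsewhere. Then
\[
  \ip{a_i}{a_j}=\frac1w\,\bigl|\{x\in X:f_i(x)=f_j(x)\}\bigr| .
\]
This is $1$ for $j=i$. For $j\ne i$ it is at most $p/w$, because $f_i-f_j$ has at
most $p$ roots. Finally, at each $x\in X$, exactly one shift of each of the $R$
chosen polynomials takes the value $f_i(x)$. Hence the sum over $j$ is $wR/w=R$.
\end{proof}

\subsection{The Hard Input}

We work in $\R^{2m}\subseteq\R^d$. The codewords occupy the first $m$ coordinates.
Let $e_1,\ldots,e_m$ be the standard basis vectors of the other $m$ coordinates,
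and let $\bar e$ be their average. For a query $q\in[N]$, define
\[
  v_\ell:=\frac{a_q}{\sqrt m}+e_\ell-\bar e,\qquad \ell\in[m].
\]
Since $\ip{e_\ell-\bar e}{e_r-\bar e}=\mathbf 1\{\ell=r\}-1/m$, we have
\begin{equation}
\label{eq:ips}
  \ip{v_\ell}{v_r}=\mathbf 1\{\ell=r\}
  \qquad\text{and}\qquad
  \ip{v_\ell}{a_i}=\frac{\ip{a_i}{a_q}}{\sqrt m}\ge0 .
\end{equation}
For $z\in\{0,1\}^N$, the stream $P(z,q)$ consists of the vectors $a_i$ with
$z_i=1$ (Alice's prefix), followed by $L$ copies of each of $v_1,\ldots,v_m$
(Bob's suffix).

This stream meets the requirements of Theorem~\ref{thm:main}. By
Lemma~\ref{lem:code} and~\eqref{eq:ips}, its vectors have unit norm and pairwise
nonnegative inner products. Its length is at most
$N+mL\le3cm^{p/2}\le d^{p/2}$. Every coordinate is one of $0$, $1/\sqrt w$,
$1/\sqrt{mw}$, $-1/m$ and $1-1/m$. These are integer multiples of $1/m$, because
$w\le m$ are powers of four, so each takes $O(\log d)$ bits.

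\subsection{Moment Bounds}

\begin{lemma}
\label{lem:gap}
If $z_q=1$, then $M_p(P(z,q))\ge Q^p$. If $z_q=0$, then
$M_p(P(z,q))\le\frac{1-\eps}2\,Q^p$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:code} and~\eqref{eq:ips}, the prefix adds between $0$ and $R$ to
the density of an inserted codeword $a_i$, and the suffix adds exactly
$Q\ip{a_i}{a_q}$. To the density of a copy of $v_\ell$, the prefix adds between $0$
and $R/\sqrt m$, which is at most $L$ by~\eqref{eq:RQ}, and the suffix adds exactly
$L$. Thus
\[
  Q\ip{a_i}{a_q}\le D(a_i)\le R+Q\ip{a_i}{a_q}
  \qquad\text{and}\qquad
  L\le D(v_\ell)\le2L .
\]
If $z_q=1$, then $M_p\ge D(a_q)^p\ge Q^p$. If $z_q=0$, then the inequality
$(x+y)^p\le2^{p-1}(x^p+y^p)$ for $x,y\ge0$ gives
\[
  M_p\le2^{p-1}\Bigl(NR^p+Q^p\sum_{i\ne q}\ip{a_i}{a_q}^p+2mL^{p+1}\Bigr).
\]
We bound the three terms in turn, using \eqref{eq:sigma} and~\eqref{eq:RQ} for the
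first, Lemma~\ref{lem:code} for the second, and $L\le2cm^{p/2-1}$ for the third:
\begin{align}
  NR^p&=kR^{p+1}\le c^{p+1}mw^{p^2-2}\le c^{p+1}m^{p(p-1)/2}\le cQ^p,
  \label{eq:alice}\\
  \sum_{i\ne q}\ip{a_i}{a_q}^p
  &\le\Bigl(\frac pw\Bigr)^{p-1}\sum_{i\ne q}\ip{a_i}{a_q}
   \le\Bigl(\frac pw\Bigr)^{p-1}R\le cp^{p-1},
  \label{eq:leak}\\
  mL^{p+1}&=Lm^{1-p/2}Q^p\le2cQ^p .
  \label{eq:bob}
\end{align}
As $p>2$, we have $5+p^{p-1}\le4p^{p-1}\le2p^p$. Therefore
\[
  M_p\le2^{p-1}\bigl(5+p^{p-1}\bigr)cQ^p\le(2p)^pcQ^p=\frac{1-\eps}2\,Q^p .
  \qedhere
\]
\end{proof}

\subsection{The Reduction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An algorithm with $b$ bits of space yields the following protocol for \Index$_N$.
Alice feeds her prefix to the algorithm and sends the resulting state, along with
the length of the prefix. Bob feeds in his suffix, and answers $1$ exactly when the
estimate is at least $(1-\eps)Q^p$. Both players know the total length of the
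stream, so this works even for algorithms that are told the length in advance.

With probability at least $2/3$, the estimate is a $(1+\eps)$-approximation to
$M_p(P(z,q))$. By Lemma~\ref{lem:gap}, it is then at least $(1-\eps)Q^p$ if
$z_q=1$, and at most $\frac{1+\eps}2(1-\eps)Q^p<(1-\eps)Q^p$ if $z_q=0$, so Bob is
correct. Lemma~\ref{lem:index} gives $b+O(\log N)=\Omega(N)$, and
hence $b=\Omega_{p,\eps}(d^{\rho_p})$ by~\eqref{eq:N}.
\end{proof}

\begin{remark}[Signed cosine]
For even $p\ge4$ without the nonnegativity promise, \cite[Theorem~6.6]{Zha26} uses
antipodal pairs to prove a lower bound of $\Omega_{p,\eps}((d/\log d)^{p/2})$ bits.
Lemma~\ref{lem:code} removes the logarithm. Let $m$ be the largest power of $16$
with $m\le d/2$, take $w:=\sqrt m$, and keep~\eqref{eq:params}; the proof of the
lemma still applies, since $w\le k$. Let Alice insert both $a_i$ and $-a_i$ when
$z_i=1$. Her prefix sums to zero, so
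\[
  M_p=2Q^p\sum_{i:z_i=1}\ip{a_i}{a_q}^p+mL^{p+1}.
\]
Both bounds of Lemma~\ref{lem:gap} follow, using only \eqref{eq:leak}
and~\eqref{eq:bob}. The same reduction then gives
$\Omega(N)=\Omega_{p,\eps}(d^{p/2})$ bits.
\end{remark}

\section{Conclusion}
\label{sec:conclusion}

The $\Omega(d^{\rho_p})$ lower bound under nonnegative cosine follows from a plain
membership test on a classical code, for all real $p>2$ and all constant
$\eps\in(0,1)$. We have not improved the exponent, and the question raised
in~\cite{Zha26} of closing the gap between $\rho_p$ and $p/2$ is still open. In our
proof the whole loss comes from~\eqref{eq:alice}: the interaction among Alice's own
vectors is the only term that prevents the choice $w=\sqrt m$.

\end{document}
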